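\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ul}{L^2_{\rm uloc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Global solutions for nondecaying data]{Global weak solutions to the Navier-Stokes system under periodicity or decay in one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study global existence for the three-dimensional Navier-Stokes system with data of infinite energy. First, we show that a uniformly locally square integrable datum of any size generates a global local energy solution if it is periodic in one direction, or if its local oscillation tends to zero in one direction. Nothing is required in the other two directions. The same holds if its energy in balls of radius $R$ is $O(R^2\sqrt{\log R})$. Second, we solve the existence problem for arbitrary uniformly local data in a slab with full slip boundary conditions. Finally, helically symmetric data are shown to generate global regular solutions. The proofs rest on a Saint-Venant type estimate, which allows the existence times attached to different length scales to be added up.
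\end{abstract}

\maketitle

\section{Introduction and Main Results}

Leray's theorem \cite{Le} provides a global weak solution of the Navier-Stokes system for every divergence free datum of finite energy. It does not apply to shear layers, flows filling a slab, or other spatially extended flows. For such flows we consider the Cauchy problem
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_t u-\Delta u+(u\cdot\nabla)u+\nabla P=0,\quad \nabla\cdot u=0 &&\text{in }\R^3\times(0,\infty),\\
&u(\cdot,0)=u_0 &&\text{in }\R^3,
\end{aligned}\right.
\end{equation}
where $u=(u^1,u^2,u^3)$ is the velocity and $P$ is the pressure. Set
\[
\E_f(R)=\sup_{x\in\R^3}\int_{B_R(x)}|f|^2,\qquad \ul=\{f:\ \E_f(1)<\infty\},
\]
and, for a time dependent field $w$,
\[
Y_w(R,t)=\sup_{x\in\R^3}\left(\sup_{0\le s\le t}\int_{B_R(x)}|w(s)|^2+\int_0^t\!\!\int_{B_R(x)}|\nabla w|^2\right).
\]
A pair $(u,P)$ is a \emph{local energy solution} on $[0,T]$ if the following hold.
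\begin{enumerate}
\item[(i)] $Y_u(1,T)<\infty$, $u$ is weakly continuous from $[0,T]$ to $L^2_{\rm loc}$, and $u(0)=u_0$.
\item[(ii)] The equations hold in distributions, $P\in L^{3/2}_{\rm loc}(\R^3\times[0,T])$, and, up to a function of time, $P$ is the singular integral $\Pi(u\otimes u)$ defined in Section \ref{S2}.
\item[(iii)] For all $t\in[0,T]$ and all nonnegative $\phi\in C_c^\infty(\R^3\times[0,T])$,
\begin{equation}\label{LEI}
\begin{split}
&\int|u(t)|^2\phi(t)+2\int_0^t\!\!\int|\nabla u|^2\phi\\
&\qquad\le\int|u_0|^2\phi(0)+\int_0^t\!\!\int\Big(|u|^2(\partial_t\phi+\Delta\phi)+(|u|^2+2P)u\cdot\nabla\phi\Big).
\end{split}
\end{equation}
\end{enumerate}
By (i) and (iii), $u(t)\to u_0$ strongly in $L^2_{\rm loc}$ as $t\to0$. The solution is \emph{global} if (i)--(iii) hold for every $T$.

This class is due to Lemari\'e-Rieusset \cite{LR}, who proved short time existence for every divergence free $u_0\in\ul$. Whether every such datum, or even every bounded one, has a global solution is a well-known open problem. Global existence was proved in \cite{LR,KS} when $\int_{B_1(x)}|u_0|^2\to0$ as $|x|\to\infty$. Kwon and Tsai \cite{KT} allowed the addition of a field in $L^3_{\rm uloc}$ whose oscillation on $B_1(x)$ tends to zero as $|x|\to\infty$. Bradshaw and Tsai \cite{BT} treated the case
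\begin{equation}\label{little}
\E_{u_0}(R)=o(R^2)\quad\text{as }R\to\infty.
\end{equation}
Global weak solutions in larger, weighted classes were constructed in \cite{FL,BKT} for data with $\int_{B_R(0)}|u_0|^2=o(R^2)$; see also \cite{BCT}. For homogeneous random data, solutions exist almost surely \cite{VF,Ba}. In the plane, bounded data give global solutions thanks to the maximum principle for the vorticity \cite{GMS}. To our knowledge, no earlier theorem covers general three-dimensional data which oscillate with a fixed amplitude along a whole plane.

We show that a hypothesis in a single direction is enough. Call a nonempty set $\Sigma\subset\mathbb Z^3$ \emph{at most two-dimensional} if $\#(\Sigma\cap B_R(x))\le CR^2$ for some $C$ and all $x\in\R^3$, $R\ge1$. The mean of $f$ over $B$ is denoted by $(f)_B$.

\begin{theorem}\label{T1}
Let $u_0\in\ul$ be divergence free. Then \eqref{NS} has a global local energy solution if one of the following conditions holds:
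\begin{enumerate}
\item[(a)] $u_0$ is periodic in $x_3$;
\item[(b)] the quantity
\[
\int_{B_1(x)}|u_0-(u_0)_{B_1(x)}|^2
\]
tends to zero as $|x_3|\to\infty$, uniformly in $(x_1,x_2)$, or more generally as $\dist(x,\Sigma)\to\infty$ for an at most two-dimensional set $\Sigma$;
\item[(c)] $\displaystyle\sum_{k=0}^\infty\big(1+4^{-k}\E_{u_0}(2^k)\big)^{-2}=\infty$.
\end{enumerate}
\end{theorem}

Case (b) with $\Sigma=\{0\}$ already contains the global existence theorems of \cite{LR,KS,KT}. With $\Sigma=\mathbb Z^2\times\{0\}$, it applies to the shear layer $(\tanh x_3,0,0)$ plus any bounded divergence free perturbation which tends to zero as $|x_3|\to\infty$, however slowly. Case (c) improves \eqref{little}. It holds if $\liminf_{R\to\infty}R^{-2}\E_{u_0}(R)<\infty$, and also if $\E_{u_0}(R)=O(R^2\sqrt{\log R})$.

We turn to domains with boundary. Zelik \cite{Z1} constructed global nondecaying weak solutions in three-dimensional cylinders, which have one unbounded direction. As far as we know, the problem was open in the slab $\Omega=\R^2\times(0,1)$, which has two. We impose the full slip conditions
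\begin{equation}\label{slip}
u^3=\partial_{x_3}u^1=\partial_{x_3}u^2=0\quad\text{at }x_3=0\text{ and }1.
\end{equation}
As usual, fields on $\Omega$ are extended to $\R^3$ with period $2$ in $x_3$, evenly for $u^1,u^2,P$ and oddly for $u^3$. A pair is a local energy solution in $\Omega$ with \eqref{slip} if its extension is one in $\R^3$.

\begin{theorem}\label{T2}
Let $u_0$ be uniformly locally square integrable in $\Omega$, divergence free, and tangent to $\partial\Omega$. Then there is a global local energy solution in $\Omega$ with boundary conditions \eqref{slip} and datum $u_0$. Moreover, let $A=1+\E_{u_0}(1)$. There is an absolute constant $C$ such that
\begin{equation}\label{growth}
\E_{u(t)}(1)\le CAe^{CA^2t},
\end{equation}
and for every disc $D\subset\R^2$ of radius $R\ge e^{CA^2t}$,
\begin{equation}\label{density}
\int_{D\times(0,1)}|u(t)|^2+\int_0^t\!\!\int_{D\times(0,1)}|\nabla u|^2\le CAR^2 .
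\end{equation}
\end{theorem}

Let $O_\rho$ be the rotation by the angle $\rho$ about the $x_3$-axis and let $\kappa\ne0$. A field is helically symmetric if $u(O_\rho x+\kappa\rho e_3)=O_\rho u(x)$ for all $\rho\in\R$. Global regularity of such flows with finite energy per period goes back to \cite{MTL}. The energy restriction can now be removed.

\begin{theorem}\label{T3}
Every divergence free, helically symmetric $u_0\in\ul$ generates a global, helically symmetric local energy solution which is locally bounded and smooth in $x$ for $t>0$.
\end{theorem}

The problem for arbitrary $u_0\in\ul(\R^3)$ is not settled here, nor is the problem in a slab with friction or no-slip conditions.

Let us describe the method. Han, Wang and Xie \cite{HWX}, following \cite{BGWX,LS}, proved Liouville-type theorems for steady flows periodic in one direction by means of Saint-Venant type estimates. They bound the Dirichlet integral $Y(R)$ over a region of radius $R$ by the energy flux through its boundary. Periodicity makes the geometry two-dimensional at large scales and leads to the borderline inequality $Y\le C(RY')^{1/2}$. This is just sufficient, because each dyadic scale contributes a fixed amount to the divergent integral $\int dR/R$.

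We consider the evolution problem in the same geometry, where a similar borderline appears. If $\mu$ bounds the energy in unit balls, our estimate says that energy travels a distance of at most $C\mu^{1/2}\tau^{1/4}$ in a time $\tau\le1$. Conversely, in a two-dimensional geometry, $\mu\le CR^2$ as long as energy has travelled less than $R$. Hence each doubling of this distance costs a fixed amount of time. The known a priori bounds \cite{LR,JS,BT} attach an existence time to each single scale, and under \eqref{little} these times tend to infinity. The new point is that they can be added.

Several ingredients are borrowed. Choosing the radius according to the size of the solution is a device of Zelik \cite{Z2}. Iterations over radii and time steps occur for linear parabolic equations in \cite{OI,Gr}, and two dimensions are borderline in a similar way for infinite particle systems \cite{FD}. In Case (b), the use of regularity at infinity followed by a splitting of the velocity comes from \cite{Ca,LR,KT}.

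Section \ref{S2} contains the notation and the standard tools. The Saint-Venant type estimate and Case (c) of Theorem \ref{T1} are proved in Section \ref{S3}. Section \ref{S4} treats Case (a) and Theorems \ref{T2} and \ref{T3}, and Section \ref{S5} treats Case (b). Two routine lemmas on the approximation are proved in the appendix.

\section{Preliminaries}\label{S2}

Constants $C$ are absolute unless a dependence is indicated. We write $\lambda B$ for the ball concentric with $B$ and $\lambda$ times as large, and $\|f\|_{\ul}=\E_f(1)^{1/2}$. A covering argument gives
\begin{equation}\label{cover}
\E_f(\lambda R)\le C\lambda^3\E_f(R),\qquad Y_w(\lambda R,t)\le C\lambda^3Y_w(R,t)\qquad(\lambda\ge1).
\end{equation}

Let $K_{ij}=\partial_i\partial_j(4\pi|x|)^{-1}$ and $1<q<\infty$. For a matrix field $F\in L^1_{\rm uloc}\cap L^q_{\rm loc}$ and $x\in B=B_R(x_0)$, put
\[
\Pi_BF(x)=\partial_i\partial_j(-\Delta)^{-1}(1_{2B}F_{ij})(x)+\int_{\R^3\setminus2B}\big(K_{ij}(x-y)-K_{ij}(x_0-y)\big)F_{ij}(y)\,dy.
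\]
If $B\subset B'$, then $\Pi_{B'}F-\Pi_BF$ is constant on $B$. So these formulas define a function $\Pi F$ on $\R^3$, modulo constants, and $-\Delta\Pi F=\partial_i\partial_jF_{ij}$.

\begin{lemma}\label{Lp}
For every ball $B$ of radius $R$ and every time interval $I$,
\begin{equation}\label{press}
\begin{split}
\|\Pi_BF\|_{L^q(B\times I)}&\le C_q\sum_{k\ge1}2^{-k(1+3/q)}\|F\|_{L^q(2^kB\times I)}\\
&\le C_q\sup_y\|F\|_{L^q(B_R(y)\times I)}.
\end{split}
\end{equation}
The same bounds hold at a fixed time.
\end{lemma}

\begin{proof}
The first term of $\Pi_BF$ is handled by the Calder\'on-Zygmund inequality. For $y\in2^kB\setminus2^{k-1}B$ and $k\ge2$, the kernel in the second term is at most $CR(2^kR)^{-4}$. The inequalities of H\"older and Minkowski give the first bound. For the second, cover $2^kB$ by $C8^k$ balls of radius $R$.
\end{proof}

In particular, if $F$ is constant, then $\Pi F$ is harmonic with bounded mean oscillation, and so it is constant.

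For $0<\varepsilon\le1$, let $J=J_\varepsilon$ be a nonnegative radial mollifier supported in $B_\varepsilon(0)$. By Minkowski's inequality, $J$ does not increase $\sup_y\|\cdot\|_{L^q(B_R(y))}$ or $\sup_y\|\cdot\|_{L^q(B_R(y)\times I)}$. We use Leray's regularization
\begin{equation}\label{reg}
\partial_tu-\Delta u+(Ju\cdot\nabla)u+\nabla\Pi(Ju\otimes u)=0,\quad\nabla\cdot u=0,\quad u(0)=Ja,
\end{equation}
in the integral form
\begin{equation}\label{mild}
u(t)=e^{t\Delta}Ja-\int_0^t\mathcal K_{t-s}*(Ju\otimes u)(s)\,ds.
\end{equation}
Here $\mathcal K_t$ is the kernel of $e^{t\Delta}\mathbb P\nabla\cdot$, with $\mathbb P$ the Leray projection. It is odd and satisfies (see \cite[Chapter 11]{LR})
\begin{equation}\label{oseen}
|\mathcal K_t(y)|\le C(\sqrt t+|y|)^{-4}.
\end{equation}
Let $C_b^k$ denote the fields with bounded continuous derivatives up to order $k$.

\begin{lemma}\label{Lreg}
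For divergence free $a\in\ul$, equation \eqref{mild} has a unique maximal solution $u\in\bigcap_kC([0,T^*);C_b^k)$, and it solves \eqref{reg} classically. If $T^*<\infty$, then $\|u(t)\|_{\ul}$ is unbounded on $[0,T^*)$. If $a(Ox+h)=Oa(x)$ for an orthogonal matrix $O$ and $h\in\R^3$, then $u(t)$ has the same symmetry.
\end{lemma}

We call $u$ the \emph{regularized solution} with datum $a$.

\begin{lemma}\label{Lcomp}
Let $u_n$ be local energy solutions on $[0,T]$, or regularized solutions with $\varepsilon_n\to0$. Normalize the pressures $P_n$ to have mean zero on $B_1(0)$. Suppose that $\sup_nY_{u_n}(1,T)<\infty$ and $u_n(0)\to a$ in $L^2_{\rm loc}$. Then there is a local energy solution $(u,P)$ with datum $a$ such that, along a subsequence,
\[
u_n\to u\ \text{in }L^3_{\rm loc}(\R^3\times[0,T]),\qquad P_n\to P\ \text{in }L^{3/2}_{\rm loc}(\R^3\times[0,T]),
\]
and $u_n(t)\rightharpoonup u(t)$ in $L^2_{\rm loc}$ for every $t$. Moreover, $Y_u(R,t)\le\liminf Y_{u_n}(R,t)$.
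\end{lemma}

Finally, we recall the partial regularity theory for suitable weak solutions, which applies to local energy solutions.

\begin{lemma}[\cite{CKN,Lin,LSe}]\label{Lckn}
Let $(u,P)$ be a local energy solution on $[0,T]$, and write $Q_r=B_r(x)\times(t-r^2,t)$ with $r^2\le t\le T$.

(a) There is an absolute $\varepsilon_0>0$ with the following property. If
\[
r^{-2}\int_{Q_r}\big(|u|^3+|P|^{3/2}\big)\le\varepsilon_0,
\]
then $u$ is H\"older continuous on $\overline{Q_{r/2}}$, with an absolute exponent and a norm bounded in terms of $r$ only.

(b) The set of points of $\R^3\times(0,T)$ near which $u$ is not essentially bounded has zero one-dimensional parabolic Hausdorff measure.
\end{lemma}

\section{Flows with Nearly Quadratic Energy Growth}\label{S3}

This section contains the main estimate. With Section \ref{S5} in mind, we measure the energy relative to a bounded background flow $V$. We consider $w=u-V$ on $[0,t]$ in either of two situations:
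\begin{enumerate}
\item[(S1)] $u$ and $V$ are regularized solutions with the same $\varepsilon$;
\item[(S2)] $u$ is a local energy solution, $V$ is a constant vector, and $J$ denotes the identity.
\end{enumerate}
Put $\mu(s)=\E_{w(s)}(1)$. Given a partition of $[0,t]$ into finitely many intervals $I_j$ of length at most one, define
\[
\Lambda=\sum_j|I_j|^{1/4}\sup_{s\in I_j}\mu(s)^{1/2}.
\]

\begin{lemma}\label{LSV}
There is an absolute constant $C_0\ge1$ such that, in either situation, if $|V|\le b$ and $R\ge\max\{1,C_0\Lambda\}$, then
\begin{equation}\label{SV}
Y_w(R,t)\le C_0\,\E_{w(0)}(R)\exp\big(C_0(R^{-2}+b^2)t\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $Y(s)=Y_w(R,s)$. This function is finite and nondecreasing.

\emph{Step 1. Set up.} Fix $x$ and let $B=B_{2R}(x)$. Choose $\varphi\in C_c^\infty(B)$ with $0\le\varphi\le1$, $\varphi=1$ on $B_R(x)$, $|\nabla\varphi|\le CR^{-1}$ and $|\Delta\varphi|\le CR^{-2}$. In (S1),
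\[
\partial_tw-\Delta w+(Ju\cdot\nabla)w+(Jw\cdot\nabla)V+\nabla(p_1+p_2)=0\quad\text{in }B,
\]
where
\[
p_1=\Pi_B(Jw\otimes w),\qquad p_2=\Pi_B(JV\otimes w+Jw\otimes V).
\]
Testing with $2\varphi w$ gives, for $s\le t$,
\begin{equation}\label{rel}
\begin{split}
&\int|w(s)|^2\varphi+2\int_0^s\!\!\int|\nabla w|^2\varphi\\
&\quad\le\int|w(0)|^2\varphi+\int_0^s\!\!\int\big(|w|^2Jw+2p_1w\big)\cdot\nabla\varphi\\
&\qquad+\int_0^s\!\!\int\Big(|w|^2\Delta\varphi+\big(|w|^2JV+2p_2w\big)\cdot\nabla\varphi+2V\cdot(Jw\cdot\nabla)(\varphi w)\Big).
\end{split}
\end{equation}
In (S2), subtract from \eqref{LEI} the weak form of \eqref{NS} tested with $2\varphi V$. Since $\nabla\cdot u=0$ and $\Pi(V\otimes V)$ is constant, this gives \eqref{rel} again. The last term then integrates to zero.

At each time, Lemma \ref{Lp} with $q=2$ gives $\|p_2\|_{L^2(B)}\le CbY^{1/2}$. By \eqref{cover}, Young's inequality and $b/R\le R^{-2}+b^2$, the last line of \eqref{rel} is at most
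\begin{equation}\label{linear}
\int_0^s\!\!\int|\nabla w|^2\varphi+C(R^{-2}+b^2)\int_0^sY(\sigma)\,d\sigma .
\end{equation}

\emph{Step 2. Saint-Venant type estimate.} It remains to bound the cubic flux. Let $I=I_j\cap[0,s]$ and $\mu_j=\sup_{I_j}\mu$. On a unit cube $Q$, interpolation and the Sobolev inequality give, at times in $I$,
\[
\int_Q|w|^3\le C\|w\|_{L^2(Q)}^{3/2}\|w\|_{H^1(Q)}^{3/2}\le C\mu_j^{1/2}\|w\|_{L^2(Q)}^{1/2}\|w\|_{H^1(Q)}^{3/2}.
\]
Sum over the lattice cubes which meet a ball $B_R(y)$. They all lie in $B_{3R}(y)$. H\"older's inequality, \eqref{cover} and $|I|\le1$ yield
\begin{equation}\label{cubic}
\begin{split}
\int_I\!\int_{B_R(y)}|w|^3&\le C\mu_j^{1/2}\Big(\int_I\|w\|_{L^2(B_{3R}(y))}^2\Big)^{\frac14}\Big(\int_I\|w\|_{H^1(B_{3R}(y))}^2\Big)^{\frac34}\\
&\le C\mu_j^{1/2}|I|^{1/4}Y(s).
\end{split}
\end{equation}
This is uniform in $y$. Using Lemma \ref{Lp} with $q=3/2$, one obtains
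\[
\int_I\!\int_B\big(|w|^2|Jw|+|p_1||w|\big)\le C\sup_y\int_I\!\int_{B_R(y)}|w|^3\le C\mu_j^{1/2}|I_j|^{1/4}Y(s).
\]
Now sum over $j$, insert the result and \eqref{linear} in \eqref{rel}, and take suprema over $x$ and over earlier times. This gives
\[
Y(s)\le C_1\E_{w(0)}(R)+C_1(R^{-2}+b^2)\int_0^sY(\sigma)\,d\sigma+\frac{C_1\Lambda}{R}Y(s),\qquad s\le t,
\]
with an absolute $C_1\ge1$. Let $C_0=2C_1$. The last term is absorbed, and Gr\"onwall's inequality gives \eqref{SV}.
\end{proof}

To close the estimate we need a bound for $\mu$ in terms of $Y_w$. For $R\ge1$ and $s\le t$,
\begin{equation}\label{conc}
\mu(s)\le3R^{2-d}\,Y_w(R,t).
\end{equation}
This always holds with $d=2$. It holds with $d=3$ if $w$ has period $2$ in $x_3$, because $B_R(x)$ contains $1+2\lfloor(R-1)/2\rfloor\ge R/3$ disjoint translates of $B_1(x)$ by periods.

\begin{pro}\label{Piter}
Let $u$ and $V$ be regularized solutions with the same $\varepsilon$ and with data $u_0$ and $v_0$. Suppose that $V$ exists on $[0,T]$ and $|V|\le b$ there. Put $w=u-V$ and $w_0=u_0-v_0$. Let $d=2$, or let $d=3$ if $u_0$ and $v_0$ have period $2$ in $x_3$. Define
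\[
K=C_0e^{C_0(1+b^2T)},\qquad\delta=(2C_0)^{-1}(6K)^{-1/2},
\]
\[
A_k=1+2^{-dk}\E_{w_0}(2^k),\qquad t_k=\delta^4\sum_{j=0}^kA_j^{-2}.
\]
Then, for every $k\ge0$, the solution $u$ exists on $[0,\min\{t_k,T\}]$, and
\begin{equation}\label{iter}
Y_w(R,t)\le K\E_{w_0}(R)\quad\text{for }R\ge2^k,\ \ t\le\min\{t_k,T\}.
\end{equation}
\end{pro}

\begin{proof}
Let $t_{-1}=0$, $I_k=[t_{k-1},t_k]$ and $M_k=6K4^kA_k$. Then
\begin{equation}\label{steps}
|I_k|\le1,\qquad t_k\le k+1\le4^k,\qquad|I_k|^{1/4}M_k^{1/2}=(6K)^{1/2}\delta\,2^k=\frac{2^k}{2C_0}.
\end{equation}
All times below are restricted to $[0,T]\cap[0,T^*)$, where $T^*$ is the maximal time of $u$. We prove by induction on $k$ that $\mu\le M_k/2$ on $I_k$.

Suppose this is known for smaller indices. Let $t\in I_k$, and assume that either $t=t_{k-1}$ or $\mu\le M_k$ on $[t_{k-1},t]$. For the partition of $[0,t]$ by the intervals $I_j$, \eqref{steps} gives
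\[
C_0\Lambda\le\frac12\sum_{j=0}^k2^j\le2^k.
\]
So Lemma \ref{LSV} applies for all $R\ge2^k$. Since $t\le R^2$ and $\E_{Jw_0}\le\E_{w_0}$, it gives \eqref{iter} at time $t$. Taking $R=2^k$ in \eqref{conc}, one finds
\[
\mu(s)\le3K2^{(2-d)k}\E_{w_0}(2^k)\le3K4^kA_k=M_k/2\qquad(s\le t).
\]
In particular $\mu(t_{k-1})\le M_k/2$, and the bound $M_k$ on $[t_{k-1},t]$ improves itself to $M_k/2$. As $\mu$ is continuous, $\mu\le M_k/2$ on all of $I_k$. This completes the induction and proves \eqref{iter} for $t<T^*$. Finally, \eqref{iter} bounds $\|u(t)\|_{\ul}$, so Lemma \ref{Lreg} gives $T^*>\min\{t_k,T\}$.
\end{proof}

\begin{proof}[Proof for Case (c) of Theorem \ref{T1}]
Apply Proposition \ref{Piter} with $V=0$, $b=0$ and $d=2$. Then $K$ and $\delta$ are absolute constants, and the hypothesis says that $t_k\to\infty$. Hence the regularized solutions are global, and for each $T$ the quantity $Y_u(1,T)$ is bounded independently of $\varepsilon$. Lemma \ref{Lcomp} and a diagonal argument in $T$ give a global local energy solution.
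\end{proof}

With $k=0$, the same argument recovers the short time result of \cite{LR}: every divergence free $u_0\in\ul$ has a local energy solution on some interval $[0,t_0]$.

\section{Flows Periodic in One Direction}\label{S4}

Periodic data may have cubic energy growth. The extra power of $R$ is compensated by \eqref{conc} with $d=3$.

\subsection{The whole space}

\begin{proof}[Proof for Case (a) of Theorem \ref{T1}]
The scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$ preserves the class of local energy solutions, so we may assume that the period is $2$. Apply Proposition \ref{Piter} with $V=0$, $b=0$ and $d=3$. Let $A=1+\E_{u_0}(1)$. By \eqref{cover}, $A_k\le CA$, and hence $t_k\ge(k+1)/(CA^2)$. Thus, for each $t$, there is a $k\le CA^2t$ with $t\le t_k$. It follows that the regularized solutions are global and satisfy
\begin{equation}\label{per}
Y_u(R,t)\le CAR^3\quad\text{for }R\ge e^{CA^2t}.
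\end{equation}
Lemma \ref{Lcomp} and a diagonal argument give a global local energy solution which satisfies \eqref{per}. By Lemma \ref{Lreg}, it inherits every Euclidean symmetry of $u_0$.
\end{proof}

\subsection{The slab with full slip boundary conditions}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $u_0$ is tangent to $\partial\Omega$, its extension is divergence free in $\R^3$. The extension has period $2$ and is symmetric under the reflection $O={\rm diag}(1,1,-1)$. The solution just constructed has both symmetries.

Consequently $P(Ox,t)-P(x,t)$ and $c(t)=P(x+2e_3,t)-P(x,t)$ do not depend on $x$. The first difference changes sign when $x$ is replaced by $Ox$, so it vanishes. For the second, let $B=B_R(0)$ and compare $P$ on $B_{R/4}(0)$ with its translate by $\lfloor R/4\rfloor$ periods. For large $R$, Lemma \ref{Lp} gives
\[
R^3\|c\|_{L^{3/2}(0,T)}\le C\|\Pi_B(u\otimes u)\|_{L^{3/2}(B\times(0,T))}=O(R^2).
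\]
Hence $c=0$, and $(u,P)$ is a solution in $\Omega$ with \eqref{slip}.

Estimate \eqref{growth} follows from \eqref{conc} and \eqref{per} with $R=e^{CA^2t}$. A suitable ball of radius $2R$ contains at least $R/C$ disjoint periodic translates of $D\times(0,1)$, so \eqref{per} also gives \eqref{density}.
\end{proof}

\subsection{Helically symmetric flows}

\begin{proof}[Proof of Theorem \ref{T3}]
The datum has period $2\pi|\kappa|$ in $x_3$. Case (a) therefore gives a global local energy solution which is helically symmetric. We conclude by the symmetry argument familiar from \cite{CKN}. If $(x,t)$ were a singular point with $t>0$, then the whole orbit of $x$ would be singular at time $t$. This orbit is a helix or the axis and has positive length, which contradicts Lemma \ref{Lckn}(b). So $u$ is locally bounded, and it is smooth in $x$ by Serrin's interior regularity theorem \cite{Se}.
\end{proof}

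\section{Flows Whose Oscillation Decays in One Direction}\label{S5}

Throughout this section, $u_0$ satisfies the hypothesis of Case (b) with the set $\Sigma$. Its energy may grow cubically, so Case (c) does not apply directly. We show that, after a short time, the velocity is the sum of a slowly varying field and a field of quadratic energy growth.

\subsection{Regularity away from $\Sigma$}

\begin{lemma}\label{Lfar}
Let $u$ be a local energy solution on $[0,t_0]$ with datum $u_0$. Then $a=u(t_0)$ is continuous at large distances from $\Sigma$, and
\begin{equation}\label{far}
\osc_{B_2(x)}a\to0\quad\text{as }\dist(x,\Sigma)\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $\dist(x_n,\Sigma)\to\infty$ and $u_n=u(\cdot+x_n,\cdot)$. It suffices to show that, along a subsequence, $u_n(t_0)$ is continuous on $B_2(0)$ and converges there uniformly to a constant.

The means of $u_n(0)$ over unit balls are bounded, and the mean square oscillation on each fixed unit ball tends to zero. Comparing overlapping balls, one finds a subsequence along which $u_n(0)\to c$ in $L^2_{\rm loc}$ for a constant vector $c$. By Lemma \ref{Lcomp}, a further subsequence converges to a local energy solution $(\bar u,\bar P)$ with datum $c$.

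Apply Lemma \ref{LSV} in situation (S2) to $w=\bar u-c$. Since $\Lambda$ is finite, \eqref{SV} holds for large $R$, and its right side is zero. Hence $\bar u\equiv c$, and the normalized pressure $\bar P$ vanishes.

Fix $0<r\le\min\{1,\sqrt{t_0}\}$ with $r^{-2}|Q_r||c|^3\le\varepsilon_0/8$. We have $u_n\to c$ in $L^3$ and $P_n\to0$ in $L^{3/2}$ on $B_3(0)\times(0,t_0)$. So, for large $n$, Lemma \ref{Lckn}(a) applies to $B_r(y)\times(t_0-r^2,t_0)$ for every $y\in\overline{B_2(0)}$. The fields $u_n(t_0)$ are thus bounded in a H\"older space on $\overline{B_2(0)}$. They converge weakly to $c$, and therefore uniformly.
\end{proof}

\subsection{Splitting of the velocity}
For a bounded field $v$, write
\[
[v]=\sup_{|h|\le1}\|v(\cdot+h)-v\|_{L^\infty}.
\]

\begin{lemma}\label{Lsplit}
Let $a\in\ul$ be divergence free, continuous at large distances from $\Sigma$, and satisfy \eqref{far}. Then there is an $M>0$ with the following property. For every $\eta\in(0,1)$, one can write $a=v_0+w_0$ with divergence free fields such that
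\[
\|v_0\|_{L^\infty}\le M,\qquad[v_0]\le\eta,\qquad\sup_{R\ge1}R^{-2}\E_{w_0}(R)<\infty.
\]
\end{lemma}

\begin{proof}
For $\lambda\ge1$,
\[
\|e^{\lambda\Delta}a\|_{L^\infty}+\lambda^{1/2}\|\nabla e^{\lambda\Delta}a\|_{L^\infty}\le C\|a\|_{\ul}.
\]
Let $M=C\|a\|_{\ul}+1$, and fix $\lambda$ so large that $[e^{\lambda\Delta}a]\le\eta/2$. Define
\[
\Psi=\int_0^\lambda\curl e^{s\Delta}a\,ds.
\]
Since $\nabla\cdot a=0$, one has $\curl\Psi=a-e^{\lambda\Delta}a$. The field $\Psi$ is the convolution of $a$ with an odd kernel bounded by $C_\lambda|y|^{-2}e^{-|y|}$. Hence $\Psi$ and $\curl\Psi$ belong to $\ul$, and for $x$ far from $\Sigma$,
\[
|\Psi(x)|+|\curl\Psi(x)|\le C_\lambda\int|y|^{-2}e^{-|y|}\,|a(x-y)-a(x)|\,dy.
\]
By \eqref{far}, $a$ is bounded far from $\Sigma$. So the integral over $|y|>\rho$ is uniformly small when $\rho$ is large. For fixed $\rho$, the integral over $|y|\le\rho$ tends to zero as $\dist(x,\Sigma)\to\infty$, again by \eqref{far}. Thus there is an $L\ge1$ such that
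\[
|\Psi|+|\curl\Psi|\le\eta/4\quad\text{where }\dist(x,\Sigma)\ge L.
\]
Let $\chi(x)=\min\{1,(L+1-\dist(x,\Sigma))_+\}$ and set
\[
w_0=\curl(\chi\Psi),\qquad v_0=a-w_0=e^{\lambda\Delta}a+(1-\chi)\curl\Psi-\nabla\chi\times\Psi.
\]
The last two terms together are bounded by $\eta/4$, which gives both estimates for $v_0$. The field $w_0\in\ul$ vanishes outside the balls of radius $L+1$ centered at the points of $\Sigma$. Therefore
\[
\int_{B_R(x)}|w_0|^2\le\#\big(\Sigma\cap B_{R+L+1}(x)\big)\,\E_{w_0}(L+1).
\]
Since $\Sigma$ is at most two-dimensional, this is $O(R^2)$ uniformly in $x$.
\end{proof}

The first field in this splitting generates a bounded flow for a long time.

\begin{lemma}\label{Lslow}
For all $M,T>0$ there is an $\eta\in(0,1)$ with the following property. If $v_0$ is divergence free, $\|v_0\|_{L^\infty}\le M$ and $[v_0]\le\eta$, then for every $\varepsilon$ the regularized solution $V$ with datum $v_0$ exists on $[0,T]$ and satisfies $|V|\le2M$ there.
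\end{lemma}

\begin{proof}
Work on an interval $[0,t']\subset[0,T]$ on which $|V|\le2M$, and put $F=JV\otimes V$. Then $|F|\le4M^2$ and $[F]\le4M[V]$. By \eqref{mild} and \eqref{oseen},
\[
[V(t)]\le\eta+CM\int_0^t(t-s)^{-1/2}[V(s)]\,ds,
\]
so $[V(t)]\le C_{M,T}\,\eta$. It follows that
\[
|F(x-y)-F(x)|\le\min\{8M^2,(1+|y|)[F]\}\le C_{M,T}\,\eta^{1/2}(1+|y|)^{1/2}.
\]
The kernel $\mathcal K_\tau$ has mean zero, and by \eqref{oseen},
\[
\int|\mathcal K_\tau(y)|(1+|y|)^{1/2}\,dy\le C(\tau^{-1/2}+\tau^{-1/4}).
\]
Hence \eqref{mild} gives $|V|\le M+C_{M,T}\,\eta^{1/2}$ on $[0,t']$. For small $\eta$ this is at most $3M/2$. Continuity and Lemma \ref{Lreg} finish the proof.
\end{proof}

\subsection{Global existence}

\begin{proof}[Proof for Case (b) of Theorem \ref{T1}]
Let $u$ be a local energy solution on $[0,t_0]$ with datum $u_0$, as obtained at the end of Section \ref{S3}. By Lemma \ref{Lfar}, the field $a=u(t_0)$ satisfies the hypotheses of Lemma \ref{Lsplit}. Let $M$ be the constant in that lemma, and let $U_\varepsilon$ be the regularized solution with datum $a$.

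Fix $T>0$. Take $\eta$ from Lemma \ref{Lslow} and split $a=v_0+w_0$ accordingly. The regularized solution $V_\varepsilon$ with datum $v_0$ is bounded by $b=2M$ on $[0,T]$. Apply Proposition \ref{Piter} with $d=2$ to $U_\varepsilon-V_\varepsilon$. The numbers $A_k$ are bounded, so $t_k\ge T$ for some $k$ independent of $\varepsilon$. Hence $U_\varepsilon$ exists on $[0,T]$, and $Y_{U_\varepsilon-V_\varepsilon}(1,T)$ is bounded independently of $\varepsilon$.

We also need the dissipation of $V_\varepsilon$. Apply Lemma \ref{LSV} to $V_\varepsilon$ with zero background. Here $\mu\le CM^2$, so $\Lambda\le CM(1+T)$ for a partition into at most $1+T$ intervals. Taking $R$ large, depending only on $M$ and $T$, shows that $Y_{V_\varepsilon}(1,T)$ is bounded independently of $\varepsilon$. Therefore so is $Y_{U_\varepsilon}(1,T)$.

The splitting depends on $T$, but $U_\varepsilon$ does not. Lemma \ref{Lcomp} and a diagonal argument thus give a global local energy solution $U$ with datum $a$. Extend $u$ by setting $u(t)=U(t-t_0)$ for $t\ge t_0$, and extend the pressure in the same way. The extension is weakly continuous at $t_0$, so (i) and (ii) hold. Adding the inequalities \eqref{LEI} on $[0,t_0]$ and on $[t_0,t]$ gives (iii).
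\end{proof}

\section*{Appendix: The regularized system and compactness}

\begin{proof}[Proof of Lemma \ref{Lreg}]
One has $\|Jf\|_{C_b^k}\le C_{k,\varepsilon}\|f\|_{\ul}$, and $\|\mathcal K_t\|_{L^1}\le Ct^{-1/2}$ by \eqref{oseen}. So, for each $k$, the contraction principle gives a unique local solution of \eqref{mild} in $C([0,\tau];C_b^k)$. It is divergence free, and it satisfies
\[
\|u(t)\|_{C_b^k}\le\|Ja\|_{C_b^k}+C_{k,\varepsilon}\int_0^t(t-s)^{-1/2}\|u(s)\|_{\ul}\|u(s)\|_{C_b^k}\,ds.
\]
By Gr\"onwall's inequality for weakly singular kernels, every $C_b^k$ norm stays bounded on a finite interval as long as $\|u\|_{\ul}$ does. Hence $T^*$ is independent of $k$, and the continuation criterion follows.

For $F$ with bounded derivatives of all orders,
\[
\mathcal K_t*F=e^{t\Delta}(\nabla\cdot F+\nabla\Pi F).
\]
This is the definition of $\mathcal K_t$ when $F$ has compact support. It extends to general $F$ by cutting off, since $\mathcal K_t$ and $\nabla K_{ij}$ are integrable at infinity. Thus $u$ solves \eqref{reg}. Equation \eqref{mild} commutes with Euclidean motions because the mollifier is radial, so the last assertion follows from uniqueness.
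\end{proof}

\begin{proof}[Proof of Lemma \ref{Lcomp}]
Let $J_n$ be the identity or $J_{\varepsilon_n}$, as appropriate, and put $F_n=J_nu_n\otimes u_n$. By interpolation, $u_n$ is bounded in $L^{10/3}(B_1(x)\times(0,T))$, uniformly in $n$ and $x$. On a ball $B\supset B_1(0)$,
\[
P_n=\Pi_BF_n-(\Pi_BF_n)_{B_1(0)}.
\]
By Lemma \ref{Lp}, $P_n$ is bounded in $L^{3/2}(B\times(0,T))$. The equation then bounds $\partial_tu_n$ in $L^{3/2}(0,T;W^{-1,3/2}(B))$.

The Aubin-Lions lemma, the Arzel\`a-Ascoli theorem and a diagonal argument give a subsequence and a limit $u$ such that, on every ball $B$:
\begin{enumerate}
\item $u_n\to u$ strongly in $L^2(B\times(0,T))$;
\item $\nabla u_n\rightharpoonup\nabla u$ weakly in $L^2(B\times(0,T))$;
\item $u_n(t)\rightharpoonup u(t)$ weakly in $L^2(B)$, uniformly in $t$.
\end{enumerate}
This proves property (i) and the bound for $Y_u$. By the $L^{10/3}$ bound, $u_n$ and $J_nu_n$ converge to $u$ in $L^3_{\rm loc}$, so $F_n\to u\otimes u$ in $L^{3/2}_{\rm loc}$.

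Apply the series in \eqref{press} to $F_n-u\otimes u$. Each term tends to zero and is at most a constant times $2^{-k}$, uniformly in $n$. Therefore $P_n$ converges in $L^{3/2}_{\rm loc}$ to the normalized $\Pi(u\otimes u)$, and (ii) follows.

Each $u_n$ satisfies \eqref{LEI}, with $|u_n|^2J_nu_n$ in place of $|u|^2u$. The right side converges and the left side is weakly lower semicontinuous. This gives (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGWX} J. Bang, C. Gui, Y. Wang and C. Xie, Liouville-type theorems for steady solutions to the Navier-Stokes system in a slab, arXiv:2205.13259.

\bibitem{Ba} A. Basson, Homogeneous statistical solutions and local energy inequality for 3D Navier-Stokes equations, \emph{Comm. Math. Phys.} 266 (2006).

\bibitem{BCT} Z. Bradshaw, M. Chernobai and T.-P. Tsai, Global Navier-Stokes flows in intermediate spaces, arXiv preprint (2023).

\bibitem{BKT} Z. Bradshaw, I. Kukavica and T.-P. Tsai, Existence of global weak solutions to the Navier-Stokes equations in weighted spaces, \emph{Indiana Univ. Math. J.} 71 (2022).

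\bibitem{BT} Z. Bradshaw and T.-P. Tsai, Global existence, regularity, and uniqueness of infinite energy solutions to the Navier-Stokes equations, \emph{Comm. Partial Differential Equations} 45 (2020).

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982).

\bibitem{Ca} C. P. Calder\'on, Existence of weak solutions for the Navier-Stokes equations with initial data in $L^p$, \emph{Trans. Amer. Math. Soc.} 318 (1990).

\bibitem{FL} P. G. Fern\'andez-Dalgo and P. G. Lemari\'e-Rieusset, Weak solutions for Navier-Stokes equations with initial data in weighted $L^2$ spaces, \emph{Arch. Ration. Mech. Anal.} 237 (2020).

\bibitem{FD} J. Fritz and R. L. Dobrushin, Non-equilibrium dynamics of two-dimensional infinite particle systems with a singular interaction, \emph{Comm. Math. Phys.} 57 (1977).

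\bibitem{GMS} Y. Giga, S. Matsui and O. Sawada, Global existence of two-dimensional Navier-Stokes flow with nondecaying initial velocity, \emph{J. Math. Fluid Mech.} 3 (2001).

\bibitem{Gr} A. Grigor'yan, Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds, \emph{Bull. Amer. Math. Soc.} 36 (1999).

\bibitem{HWX} J. Han, Y. Wang and C. Xie, Liouville-type theorems for steady Navier-Stokes system under helical symmetry or Navier boundary conditions, arXiv preprint (December 2023).

\bibitem{JS} H. Jia and V. \v Sver\'ak, Minimal $L^3$-initial data for potential Navier-Stokes singularities, \emph{SIAM J. Math. Anal.} 45 (2013).

\bibitem{KS} N. Kikuchi and G. Seregin, Weak solutions to the Cauchy problem for the Navier-Stokes equations satisfying the local energy inequality, \emph{Amer. Math. Soc. Transl. Ser. 2}, 220 (2007).

\bibitem{KT} H. Kwon and T.-P. Tsai, Global Navier-Stokes flows for non-decaying initial data with slowly decaying oscillation, \emph{Comm. Math. Phys.} 375 (2020).

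\bibitem{LSe} O. A. Ladyzhenskaya and G. A. Seregin, On partial regularity of suitable weak solutions to the three-dimensional Navier-Stokes equations, \emph{J. Math. Fluid Mech.} 1 (1999).

\bibitem{LS} O. A. Ladyzhenskaya and V. A. Solonnikov, Determination of solutions of boundary value problems for stationary Stokes and Navier-Stokes equations having an unbounded Dirichlet integral, \emph{Zap. Nauchn. Sem. LOMI} 96 (1980).

\bibitem{LR} P. G. Lemari\'e-Rieusset, \emph{Recent Developments in the Navier-Stokes Problem}, Chapman \& Hall/CRC, 2002.

\bibitem{Le} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, \emph{Acta Math.} 63 (1934).

\bibitem{Lin} F. Lin, A new proof of the Caffarelli-Kohn-Nirenberg theorem, \emph{Comm. Pure Appl. Math.} 51 (1998).

\bibitem{MTL} A. Mahalov, E. S. Titi and S. Leibovich, Invariant helical subspaces for the Navier-Stokes equations, \emph{Arch. Rational Mech. Anal.} 112 (1990).

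\bibitem{OI} O. A. Oleinik and G. A. Iosif'yan, An analogue of Saint-Venant's principle and the uniqueness of solutions of boundary value problems for parabolic equations in unbounded domains, \emph{Russian Math. Surveys} 31 (1976).

\bibitem{Se} J. Serrin, On the interior regularity of weak solutions of the Navier-Stokes equations, \emph{Arch. Rational Mech. Anal.} 9 (1962).

\bibitem{VF} M. I. Vishik and A. V. Fursikov, \emph{Mathematical Problems of Statistical Hydromechanics}, Kluwer, 1988.

\bibitem{Z1} S. Zelik, Weak spatially nondecaying solutions of 3D Navier-Stokes equations in cylindrical domains, in \emph{Instability in Models Connected with Fluid Flows II}, Springer, 2008.

\bibitem{Z2} S. Zelik, Infinite energy solutions for damped Navier-Stokes equations in $\R^2$, \emph{J. Math. Fluid Mech.} 15 (2013).

\end{thebibliography}

\end{document}
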